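\documentclass[12pt]{article}
\title{A note on singletons and the strict order property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mm}{\mathbb{M}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Qq}{\mathbb{Q}}
\let\phi\varphi

\begin{document}
\maketitle

\begin{abstract}
  We construct an $\aleph_0$-categorical theory with the strict order
  property in which any two singletons with the same type over a set
  can be swapped over that set.  This gives a short proof of Johnson's
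  theorem that a theory can have the SOP even though no formula
  $\phi(x;y)$ with $|y|=1$, with or without parameters, has it.
\end{abstract}

\section{Introduction}
Let $T$ be a complete $L$-theory with monster model $\Mm$.  A formula
$\phi(x;y)$ has the \emph{strict order property} (SOP) when its
instances contain an infinite chain
\begin{equation*}
  \phi(\Mm;c_0) \subsetneq \phi(\Mm;c_1) \subsetneq \cdots,
\end{equation*}
and is \emph{NSOP} otherwise.  We say that $T$ has the SOP when one of
its formulas does.  Lachlan \cite{Lachlan} proved that such a formula
can then be chosen with $|x|=1$.  Johnson showed that one cannot
always arrange $|y|=1$, even using parameters:
\begin{theorem}[{Johnson \cite[Theorem~1.7]{Johnson}}] \label{johnson}
  Some complete theory has the SOP although all of its
  $L(\Mm)$-formulas $\phi(x;y)$ with $|y|=1$ are NSOP.
\end{theorem}
Without parameters, there is an easy reason for this:
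\begin{example}[{\cite[Example~1.4]{Johnson}}] \label{between}
  The betweenness relation on $\Qq$ has the SOP.  In its theory, any
  two singletons satisfy $aa' \equiv a'a$.  So an $L$-formula can never
  satisfy $\phi(\Mm;a) \subsetneq \phi(\Mm;a')$, since the opposite
  inclusion would hold as well.
\end{example}
Naming one point destroys this symmetry.  To handle parameters, Johnson
introduces \emph{switchboards}, which are certain partial orders on the
edges of a complete graph.  He expands them by labels to obtain
amalgamation.  He then builds two successive sequences of free
amalgams, whose lengths depend on the number of parameters, in order
to reach a pair that can be swapped.  He asks for a simpler example
along the lines of Example~\ref{between}.

We give one, in which the symmetry holds over every parameter set.
\begin{theorem} \label{main}
  There is a complete $\aleph_0$-categorical theory $T$, with
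  quantifier elimination in a finite relational language $L$, such
  that:
  \begin{enumerate}
  \item Some atomic formula $\phi(x;y)$ with $|x|=1$ and $|y|=2$ has
    the SOP.
  \item If $C \subseteq \Mm$ is small and $a,a'$ are singletons with
    $a \equiv_C a'$, then $aa' \equiv_C a'a$.
  \item No $L(\Mm)$-formula $\phi(x;y)$ with $|y|=1$ has the SOP.
  \end{enumerate}
\end{theorem}
Parts (1) and (3) give Theorem~\ref{johnson}.  Part (2), which fails
for switchboards (Remark~\ref{compare}), yields (3) by the argument of
Example~\ref{between}.  The only outside result we use is Fra\"iss\'e's
theorem.

Besides Example~\ref{between}, we borrow two ideas from \cite{Johnson}.
One is to put a generic partial order on edges.  The other is to
include the vertices in the poset and amalgamate by transitive closure,
as with the ``triangle relations'' of \cite[Section~4.4]{Johnson}.  The
new ingredient is the Tautness Axiom below.  It makes the pair $a,a'$
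symmetric from the start, so that no sequence of amalgams has to be
built or analyzed.

\subsection{Conventions}
Partial orders $<$ are strict, and $s \le t$ means that $s<t$ or $s=t$.
We write $|y|$ for the length of a tuple $y$, and $a \equiv_C a'$ when
$a$ and $a'$ have the same type over $C$.  An $L(\Mm)$-formula is a
formula with parameters from $\Mm$.

\subsection{Outline}
Subsections~\ref{motivation} and \ref{definitions} motivate and define
\emph{taut graphs}.  Subsection~\ref{amalgamation} amalgamates them,
and Subsection~\ref{limit} defines $T$ as the theory of their
Fra\"iss\'e limit.  Subsection~\ref{sop} proves part (1) of
Theorem~\ref{main}, and Subsection~\ref{onevar} proves parts (2) and
(3).

\section{Taut graphs}

\subsection{Motivation} \label{motivation}
We want to order the edges of a bipartite graph without ordering its
vertices.  An inequality $(a,b) < (a',b')$ between edges threatens to
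put $a$ before $a'$ over the parameters $b,b'$.  This is harmless if
$a$ and $a'$ already have different types over those parameters.  For
instance, it is harmless if $(a,b')$ is a non-edge, because $(a',b')$
is an edge.

To enforce this, place every edge above its first endpoint and below
its second.  The inequality becomes
\begin{equation*}
  a < (a,b) < (a',b') < b',
\end{equation*}
with two elements between $a$ and $b'$.  So it is enough to demand that
only one element lie between the endpoints of an edge.

\subsection{The definition} \label{definitions}
A \emph{bipartite graph} consists of a vertex set $A \sqcup B$ and an
edge set $E \subseteq A \times B$.  Its \emph{cells} are its vertices
and its edges.  A cell \emph{involves} a vertex $v$ if it is $v$ itself
or an edge with endpoint $v$.
\begin{definition}
  A \emph{taut graph} is a bipartite graph with a partial order $<$ on
  its set of cells $A \sqcup E \sqcup B$, satisfying two axioms:
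  \begin{itemize}
  \item (Extremality Axiom) The elements of $A$ are minimal, and the
    elements of $B$ are maximal.
  \item (Tautness Axiom) For every edge $(a,b)$ and every cell $s$,
    \begin{equation*}
      a < s < b \iff s = (a,b).
    \end{equation*}
  \end{itemize}
\end{definition}
We view a taut graph as a one-sorted structure \emph{on its vertex
set}, in the language $L = \{A,E,R\}$.  Here $A$ is unary, $E$ is
binary, and $R$ is a 4-ary relation recording the order.  Specifically,
code a vertex $v$ by the pair $(v,v)$ and an edge by itself.  Then
$R(x,y,z,w)$ says that $(x,y)$ and $(z,w)$ code cells, the first of
which is below the second.

In this language the axioms are universal.  A substructure is an
induced subgraph, with the order restricted to its cells.  Since an
edge lies in a substructure exactly when both its endpoints do, we
have:
\begin{remark} \label{two-of-three}
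  Let $e = (a,b)$ be an edge.  If two of $a,e,b$ are cells of a given
  substructure, then all three are.
\end{remark}
The axioms are also \emph{self-dual}: exchanging $A$ with $B$ and
reversing both the edges and the order produces another taut graph.

\subsection{Amalgamation} \label{amalgamation}
We need the usual amalgam of two posets.  The lemma and its proof are
standard; compare \cite[Lemma~4.14]{Johnson}.
\begin{lemma} \label{posets}
  Let $(P_1,<_1)$ and $(P_2,<_2)$ be posets whose orders agree on
  $P_0 = P_1 \cap P_2$.  Let $<$ be the transitive closure of
  ${<_1} \cup {<_2}$.
  \begin{enumerate}
  \item $<$ is a partial order on $P_1 \cup P_2$ whose restriction to
    $P_i$ is $<_i$.
  \item If $s < t$, with one of $s,t$ in $P_1$ and the other in $P_2$,
    then $s \le z \le t$ for some $z \in P_0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Given $s<t$, take a shortest path $s = z_0,\ldots,z_n = t$, with
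  $n \ge 1$, whose steps belong to $<_1$ or $<_2$.  A step with both
  ends in $P_i$ belongs to $<_i$.  So no three consecutive terms lie in
  the same $P_i$, or we could skip the middle one.  It follows that
  every interior term lies in $P_0$, and then that $n \le 2$.

  If $s,t \in P_i$, then $n=2$ is excluded too, so $s <_i t$.  In
  particular $<$ is irreflexive, and (1) holds.  For (2), take $z=z_1$
  if $n=2$.  If $n=1$, then $s$ and $t$ lie in a common $P_i$, so one
  of them is in $P_0$ and can serve as $z$.
\end{proof}
\begin{lemma} \label{amalg}
  Let $G_1,G_2$ be taut graphs that induce the same substructure $G_0$
  on their common vertices.  Then some taut graph has both $G_1$ and
  $G_2$ as substructures.
\end{lemma}
\begin{proof}
  Take the union of the two graphs, adding no edges, and let $P_i$ be
  the set of cells of $G_i$.  Then $P_1 \cap P_2 = P_0$, and the union
  has cells $P_1 \cup P_2$.  Order these by Lemma~\ref{posets}.  This
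  makes $G_1$ and $G_2$ substructures.  Extremality holds because no
  step of $<_1$ or $<_2$ ends in $A$ or starts in $B$.

  For Tautness, let $e=(a,b)$ be an edge, say of $G_1$.  Certainly
  $a<e<b$, and no other cell of $G_1$ is between $a$ and $b$.  Suppose
  that $a<s<b$ with $s \in P_2 \setminus P_1$.  Lemma~\ref{posets}(2)
  gives $z,z' \in P_0$ with
  \begin{equation*}
    a \le z < s < z' \le b.
  \end{equation*}
  As $G_1$ is taut, $z$ and $z'$ are two of the cells $a,e,b$.  By
  Remark~\ref{two-of-three}, $e$ is an edge of $G_0$, and hence of
  $G_2$.  As $G_2$ is taut, $s=e \in P_1$, a contradiction.
\end{proof}

\subsection{The theory $T$} \label{limit}
\begin{fact}[{Fra\"iss\'e; see \cite[Sections~7.1 and 7.4]{Hodges}}]
  \label{fraisse}
  Let $\mathcal{K}$ be a class of finite structures in a finite
  relational language, with arbitrarily large members.  Suppose that
  $\mathcal{K}$ is closed under isomorphism and substructures, and has
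  the joint embedding and amalgamation properties.  Then there is a
  countable structure $M_0$ such that:
  \begin{itemize}
  \item a finite or countable structure embeds in $M_0$ if and only if
    all its finite substructures are in $\mathcal{K}$;
  \item the theory of $M_0$ is $\aleph_0$-categorical and eliminates
    quantifiers.
  \end{itemize}
\end{fact}
This applies to the finite taut graphs by Lemma~\ref{amalg}, joint
embedding being the case where $G_0$ is empty.  Let $T$ be the theory
of the resulting structure $M_0$, and let $\Mm$ be a monster model of
$T$.  Because the axioms are universal, $M_0$ and $\Mm$ are taut graphs.
Every countable taut graph embeds in $M_0$, and hence in $\Mm$.

\subsection{A formula with the SOP} \label{sop}
\begin{proof}[Proof of Theorem~\ref{main}(1)]
  Take distinct vertices $a_i \in A$ and $b_i \in B$ for $i \in \Nn$,
  with edges $e_i = (a_i,b_i)$ and no others.  Let $s<t$ mean that
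  there is a nonempty directed path from $s$ to $t$ in the diagram
  \begin{equation*}
    \xymatrix@R=1.4em{
      b_0 & b_1 & b_2 & \\
      e_0 \ar[u] \ar[r] & e_1 \ar[u] \ar[r] & e_2 \ar[u] \ar[r] & \cdots \\
      a_0 \ar[u] & a_1 \ar[u] & a_2 \ar[u] &
    }
  \end{equation*}
  The only path from $a_i$ to $b_i$ is $a_i \to e_i \to b_i$, so this
  is a taut graph.  Embed it in $\Mm$, and let $\phi(x;y_1,y_2)$ be
  $R(x,x,y_1,y_2)$.  Then $\phi(\Mm;a_i,b_i)$ is the set of vertices
  below $e_i$.  By transitivity,
  \begin{equation*}
    \phi(\Mm;a_i,b_i) \subseteq \phi(\Mm;a_{i+1},b_{i+1}).
  \end{equation*}
  The inclusion is strict, since $a_{i+1}$ is below $e_{i+1}$ but not
  below $e_i$.
\end{proof}

\subsection{Swapping singletons} \label{onevar}
\begin{proposition} \label{swap}
  In a taut graph, let $C$ be a set of vertices, and let $a,a' \notin C$
  be distinct vertices with the same quantifier-free type over $C$.
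  Then the transposition $\sigma$ of $a$ and $a'$ is an automorphism of
  the substructure $C \cup \{a,a'\}$.
\end{proposition}
\begin{proof}
  The vertices $a,a'$ are on the same side, and by duality we may
  assume that they are in $A$.  No edge joins them, so each cell of
  $C \cup \{a,a'\}$ is a cell of $C \cup \{a\}$ or of $C \cup \{a'\}$.
  By hypothesis, $\sigma$ maps each of these two substructures
  isomorphically onto the other.  It therefore suffices to show that,
  within $C \cup \{a,a'\}$, a cell $s$ involving $a$ is never
  comparable to a cell $t$ involving $a'$.

  Suppose otherwise; by symmetry, say $s<t$.  Then $t$ is not minimal,
  so $t$ is an edge $(a',b)$ with $b \in C$.  Since $a$ and $a'$ have
  the same neighbors in $C$, the pair $(a,b)$ is also an edge.  But
  \begin{equation*}
    a \le s < t < b,
  \end{equation*}
  so Tautness gives $t = (a,b)$, contradicting $a \ne a'$.
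\end{proof}
\begin{proof}[Proof of Theorem~\ref{main}(2) and (3)]
  For (2), we may assume $a \ne a'$.  Then neither lies in $C$, as
  $a \equiv_C a'$.  Proposition~\ref{swap} and quantifier elimination
  give $aa' \equiv_C a'a$.

  For (3), let $\phi(x;y)$ have parameters in a finite set $C$, and
  suppose that
  \begin{equation*}
    \phi(\Mm;c_0) \subsetneq \phi(\Mm;c_1) \subsetneq \cdots
  \end{equation*}
  for singletons $c_i$.  By $\aleph_0$-categoricity there are only
  finitely many 1-types over $C$, so $c_i \equiv_C c_j$ for some $i<j$.
  By (2), $c_ic_j \equiv_C c_jc_i$.  Hence
  $\phi(\Mm;c_j) \subsetneq \phi(\Mm;c_i)$, a contradiction.
\end{proof}
\begin{remark} \label{compare}
  This argument is not available for switchboards.  In the generic
  labeled switchboard of \cite{Johnson}, all pairs of distinct points
  have the same type, while the labels on three points can be chosen
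  freely \cite[Remark~4.6]{Johnson}.  In the notation of that paper,
  choose $a,a',b$ with $a \uparrow \{a',b\}$ and
  $a' \downarrow \{a,b\}$.  Then $a \equiv_b a'$, but
  $aa' \not\equiv_b a'a$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Hodges}
Wilfrid Hodges.
\newblock {\em Model Theory}.
\newblock Encyclopedia of Mathematics and its Applications 42. Cambridge
  University Press, 1993.

\bibitem{Johnson}
Will Johnson.
\newblock A note on one-variable theorems for {NSOP}.
\newblock {\tt arXiv:2504.12746 [math.LO]}, April 2025.

\bibitem{Lachlan}
Alistair~H. Lachlan.
\newblock A remark on the strict order property.
\newblock {\em Mathematical Logic Quarterly}, 21(1):69--70, 1975.

\end{thebibliography}

\end{document}
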